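\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,url}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Integral means for quasidisks and a mean value formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Prause proved that the integral means spectrum of conformal maps with a $k$-quasiconformal extension equals $1$ on the arc $|t|=2/k$, $\re t\geqslant 2$. We give a short proof. Nevanlinna--Pick theory on the bidisk and holomorphic interpolation are both replaced by the Poisson formula in a half-disk and Jensen's inequality.
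\end{abstract}

\maketitle

\section{Introduction}

For a conformal map $f$ of the unit disk $\DD$ and $t\in\C$, put $(f')^t=\exp(t\log f')$, with any holomorphic branch of the logarithm. The growth of this function is measured by the \emph{integral means spectrum}
\[
\beta_f(t)=\limsup_{r\to1}\frac{\log\int_{|z|=r}|f'(z)^t|\,|dz|}{\log\frac1{1-r}},
\]
which does not depend on the branch. A homeomorphism $F\colon\C\to\C$ is \emph{$k$-quasiconformal}, $0\leqslant k<1$, if $F\in W^{1,2}_{loc}$ and $|\bar\partial F|\leqslant k|\partial F|$ almost everywhere. We write $B(t)$ for the supremum of $\beta_f(t)$ over bounded $f$, and $B_k(t)$ for the supremum over those $f$ which extend to a $k$-quasiconformal map of $\C$.

Brennan's conjecture, $B(-2)=1$, was recently proved in \cite{openai}. Binder, Ivrii, Prause and Smirnov \cite{BIPS} shortened the argument and obtained $B(t)\leqslant t^2/4$ for real $t\in[-2,2]$. We do not use these results. For complex exponents, Becker and Pommerenke \cite{BP} proposed that $B(t)=1$ on the whole circle $|t|=2$. The corresponding circle for $B_k$ is $|t|=2/k$, and Prause \cite[Theorem 1.2]{prause} settled an arc of it.

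\begin{theorem}[Prause]\label{thm:main}
Let $0<k<1$. If $|t|=2/k$ and $\re t\geqslant2$, then $B_k(t)=1$.
\end{theorem}

The real case $t=2/k$ is due to Prause and Smirnov \cite{PS}. The purpose of this note is to give a simpler proof of the full theorem.

The proof in \cite{prause} embeds $f$ in a holomorphic motion $F_{\lambda,\eta}$ with one parameter for each side of the unit circle $\T$. An area estimate bounds the functions $\Phi_{\lambda,\eta}=zF'_{\lambda,\eta}/F_{\lambda,\eta}$ in $L^2(\T)$, and the difficulty is to pass from the exponent $2$ to the exponent $t$. This is done there in two stages. First, a three-point Nevanlinna--Pick problem on the bidisk is solved by a case analysis resting on the work of Agler and McCarthy \cite{AM} and on the structure of rational inner functions. The solution is then fed into a version of the variational interpolation argument of \cite{AIPS}.

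We keep Prause's motion and the area estimate, and dispense with both stages. In their place we prove the \emph{pointwise} inequality
\begin{equation}\label{eq:pointwise}
\left|\Phi_{1,0}(z)^t\right|\leqslant\int|\Phi_{\lambda,\eta}(z)|^2\,d\nu(\lambda,\eta),\qquad z\in\T,
\end{equation}
for $\re t>2$ and $|t|<2/k$. Here the parameter $(1,0)$ corresponds to the given map, and $\nu$ is an explicit probability measure depending only on $t$. It then remains to integrate in $z$. The measure is constructed in Section \ref{se:mean} from harmonic measure in a half-disk. The results we quote without proof are all textbook material.

The construction of $\nu$ has several antecedents. We restrict the motion to an analytic disk whose coordinates are multiples of Blaschke products of degree two. Kosi\'nski \cite{kosinski} used disks of this form to solve three-point problems in the polydisk, though we need none of his theorems. Blaschke products of degree two also appear as extremals for the symmetric motions of \cite{PS}, which build on \cite{smirnov}. The multiplier $\zeta-1/\zeta$ in our proof is the one in Rogosinski's representation of typically real functions \cite{rogosinski}.

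\section{Pointwise bounds}

A conformal map of $\DD$ satisfies Koebe's estimate $|f''(z)/f'(z)|\leqslant6/(1-|z|^2)$, see \cite[Section 1.3]{pommerenke}. Integrating along a radius gives $|\log f'(z)-\log f'(0)|\leqslant3\log\frac{1+|z|}{1-|z|}$. Hence $\beta_f$ is finite, and
\begin{equation}\label{eq:lipschitz}
|\beta_f(t)-\beta_f(s)|\leqslant3|t-s|,\qquad s,t\in\C.
\end{equation}

Call a quasiconformal map of $\C$ \emph{normalised} if it fixes $0$ and $1$. We need the measurable Riemann mapping theorem with parameters \cite{AB}, \cite[Sections 5.3 and 5.7]{AIM}, and a special case of quasisymmetry \cite[Theorem 3.5.3]{AIM}.

\begin{proposition}\label{prop:standard}
Let $\mu$ be measurable on $\C$ with $\|\mu\|_\infty\leqslant\kappa<1$.
\begin{enumerate}
\item[(a)] The equation $\bar\partial F=\mu\,\partial F$ has a unique normalised quasiconformal solution. It is conformal on every open set where $\mu=0$. If $\mu\in L^\infty(\C)$ depends holomorphically on a parameter, so does $F(z)$ for each $z$.
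\item[(b)] There is a constant $M=M(\kappa)$ such that this solution satisfies $1/M\leqslant|F(z)|\leqslant M$ for $1/2\leqslant|z|\leqslant2$.
\end{enumerate}
\end{proposition}

\subsection{An example}
As in \cite{prause}, the lower bound comes from a complex power map. We write down its extension explicitly.

\begin{example}\label{ex:power}
Let $|t|=2/k$ and $c=-2/t$, so that $|c|=k$. Using principal branches, set $g(1)=0$ and otherwise
\[
g(z)=\begin{cases}(1-z)^{1+c},&|z|\leqslant1,\\ (1-z)(1-1/\bar z)^c,&|z|\geqslant1.\end{cases}
\]
This function is continuous, and locally Lipschitz away from $1$. Near $1$ its derivatives are $O(|1-z|^{-k})$, so $g\in W^{1,2}_{loc}(\C)$. The ratio $|\bar\partial g/\partial g|$ equals $0$ for $|z|<1$ and $k/|z|$ for $|z|>1$. By Sto\"ilow factorisation \cite[Section 5.5]{AIM}, $g$ is therefore a $k$-quasiconformal map of $\C$ followed by an entire function. Since $g(z)/z\to-1$ at infinity, the entire function is a polynomial of degree one. Thus $g$ is $k$-quasiconformal.

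In $\DD$ the function $|g'(z)^t|$ is a positive multiple of $|1-z|^{-2}$, whose integral over $|z|=r$ is $2\pi r/(1-r^2)$. Hence $B_k(t)\geqslant\beta_g(t)=1$.
\end{example}

\section{A mean value formula on the bidisk}\label{se:mean}

The change of exponent is carried out by the following lemma.

\begin{lemma}\label{lemma:mean}
Let $\re t>2$ and $R=|t|/2$. There is a probability measure $\nu$ on the torus $\{|\lambda|=|\eta|=R\}$ such that
\begin{equation}\label{eq:mean}
\re\big(t\,L(1,0)\big)=\int2\re L\,d\nu
\end{equation}
whenever $L$ is holomorphic near the closed bidisk $\{|\lambda|,|\eta|\leqslant R\}$ and
\[
L(0,0)=0,\qquad L(\lambda,\bar\lambda)\in\R\quad\text{for }|\lambda|\leqslant R.
\]
\end{lemma}

\begin{proof}
Let $\DD_+$ be the upper half of $\DD$. For $a=\rho e^{i\theta}\in\DD_+$,
\[
\frac{a-1/a}{i\im a}=1+\rho^{-2}+i(\rho^{-2}-1)\cot\theta.
\]
The right side takes every value with real part greater than $2$. We may therefore fix $a\in\DD_+$ with
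\begin{equation}\label{eq:a}
a-1/a=it\im a.
\end{equation}
Define
\[
b(\zeta)=\frac t2\,\zeta\,\frac{\bar a-\zeta}{1-a\zeta},\qquad
\gamma(\zeta)=\Big(b(\zeta),\,\overline{b(\bar\zeta)}\Big).
\]
As $b$ is $t/2$ times a Blaschke product, $\gamma$ is holomorphic near $\overline\DD$, maps $\overline\DD$ into the closed bidisk, and maps $\T$ into the torus. We have $b(0)=b(\bar a)=0$, and $b(a)=1$ by \eqref{eq:a}. So $h=L\circ\gamma$ satisfies $h(0)=0$ and $h(a)=L(1,0)$. It is real on $[-1,1]$, where $\gamma=(b,\bar b)$.

Because $h(0)=0$, the function
\[
u(\zeta)=\im\big((\zeta-1/\zeta)\,h(\zeta)\big)
\]
is harmonic near $\overline\DD$. On $\partial\DD_+$ we have $u(\zeta)=2\re h(\zeta)\cdot\im\zeta$. Indeed, both sides vanish on the diameter, and $\zeta-1/\zeta=2i\im\zeta$ on the semicircle. Let $\omega$ be the harmonic measure of $\DD_+$ at $a$. By \eqref{eq:a} and the Poisson formula,
\[
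\re\big(t\,h(a)\big)=\frac{u(a)}{\im a}=\int_{\partial\DD_+}2\re h(\zeta)\,\frac{\im\zeta}{\im a}\,d\omega(\zeta).
\]
The measure $(\im\zeta/\im a)\,d\omega(\zeta)$ is positive and carried by the semicircle. Its mass is $1$, since $\im\zeta$ is harmonic. Take $\nu$ to be its image under $\gamma$.
\end{proof}

\begin{remark}
The lemma does not extend to any $t$ with $\re t<2<|t|$. To see this, put $q=2/|t|$ and consider
\[
L(\lambda,\eta)=\frac{c\lambda}{1+c\lambda}+\frac{\bar c\eta}{1+\bar c\eta},\qquad|c|<q.
\]
On the torus $\re L<1$, so \eqref{eq:mean} forces $\re\frac{tc}{1+c}\leqslant2$. The supremum of the left side over $c$ is $(2-q^2\re t)/(1-q^2)$, which exceeds $2$ when $\re t<2$. This is the obstruction that appears as the second disk in \cite[Lemma 3.2]{prause}.
\end{remark}

\section{Proof of the main result}

We begin with a uniform estimate for $zf'/f$, a version of \cite[Theorem 5.1]{prause}.

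\begin{theorem}\label{thm:means}
Let $f\colon\C\to\C$ be $k$-quasiconformal and conformal in $\DD$, with $f(0)=0$ and $0<k<1$. Let $\ell$ be the branch of $\log(zf'/f)$ in $\DD$ with $\ell(0)=0$. If $\re t>2$ and $\kappa:=k|t|/2<1$, then
\[
\int_\T\big|e^{t\ell(rz)}\big|\,|dz|\leqslant\frac{2\pi\log M(\kappa)}{1-r},\qquad\frac12\leqslant r<1.
\]
\end{theorem}

\begin{proof}
\emph{The motion.} Let $\mu$ be the Beltrami coefficient of $z\mapsto f(rz)$, and let
\[
\mu^*(z)=(z/\bar z)^2\,\overline{\mu(1/\bar z)}
\]
be its reflection in $\T$. Then $\mu=0$ for $|z|<1/r$ and $\mu^*=0$ for $|z|>r$. For $(\lambda,\eta)$ in the bidisk $P=\{|\lambda|,|\eta|<1/k\}$, let $F_{\lambda,\eta}$ be the normalised map with coefficient $\lambda\mu+\eta\mu^*$. It is conformal in the annulus $A=\{r<|z|<1/r\}$, and
\[
F_{0,0}(z)=z,\qquad F_{1,0}(z)=f(rz)/f(r).
\]
By Proposition \ref{prop:standard}(a), $F_{\lambda,\eta}(z)$ is separately, hence jointly, holomorphic on $P\times A$. Thus
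\[
\Phi_{\lambda,\eta}(z)=zF'_{\lambda,\eta}(z)/F_{\lambda,\eta}(z)
\]
is holomorphic and zero-free there, and $\Phi_{0,0}\equiv1$. For $z\in\T$ let $L_z(\lambda,\eta)$ be the holomorphic logarithm of $\Phi_{\lambda,\eta}(z)$ on $P$ with $L_z(0,0)=0$. We claim that
\begin{equation}\label{eq:claim}
L_z(\lambda,\bar\lambda)\in\R\qquad\text{and}\qquad L_z(1,0)=\ell(rz).
\end{equation}

Replacing a normalised map $F$ by $1/\overline{F(1/\bar z)}$ applies the conjugate-linear involution $*$ to its coefficient. This involution fixes $\lambda\mu+\bar\lambda\mu^*$, so uniqueness gives $|F_{\lambda,\bar\lambda}|=1$ on $\T$. Differentiating along $\T$, we find that $\Phi_{\lambda,\bar\lambda}(z)$ is real. Hence the continuous function $\lambda\mapsto\im L_z(\lambda,\bar\lambda)$ takes values in $\pi\mathbb Z$. It vanishes at $0$, and therefore everywhere.

For the second assertion, note that $F_{\lambda,0}$ is conformal in the whole disk $|z|<1/r$. So $\Phi_{\lambda,0}(z)$ is holomorphic and zero-free on the convex set $\{|\lambda|<1/k,\ |z|<1/r\}$. It equals $1$ on the connected subset $\{\lambda z=0\}$, and thus has a logarithm vanishing on that subset. This logarithm equals $L_z(\lambda,0)$ for $z\in\T$, and equals $\ell(rz)$ for $\lambda=1$. This proves \eqref{eq:claim}.

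\smallskip
\emph{The area estimate} (compare \cite{AIPP,prause}). Let $|\lambda|=|\eta|=|t|/2$, so that $F=F_{\lambda,\eta}$ is $\kappa$-quasiconformal. Expand $\Phi_{\lambda,\eta}(z)=\sum_{n\in\mathbb Z}c_nz^n$ in $A$. With $m$ denoting area, a change of variables and Proposition \ref{prop:standard}(b) give
\[
2\pi\sum_n|c_n|^2\int_r^{1/r}s^{2n}\,\frac{ds}s=\int_A\Big|\frac{F'}F\Big|^2dm=\int_{F(A)}\frac{dm(w)}{|w|^2}\leqslant4\pi\log M(\kappa).
\]
Each integral on the left equals $\int_r^1(s^{2n}+s^{-2n})\,ds/s\geqslant2(1-r)$. Therefore
\begin{equation}\label{eq:area}
\int_\T|\Phi_{\lambda,\eta}(z)|^2\,|dz|=2\pi\sum_n|c_n|^2\leqslant\frac{2\pi\log M(\kappa)}{1-r}.
\end{equation}

\smallskip
\emph{Averaging.} Since $|t|/2<1/k$ and \eqref{eq:claim} holds, Lemma \ref{lemma:mean} applies to every $L_z$, with the same measure $\nu$. Jensen's inequality yields \eqref{eq:pointwise}:
\[
\big|e^{t\ell(rz)}\big|=\exp\Big(\int2\re L_z\,d\nu\Big)\leqslant\int|\Phi_{\lambda,\eta}(z)|^2\,d\nu(\lambda,\eta).
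\]
Integrate over $z\in\T$, interchange the integrals and apply \eqref{eq:area}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f$ be $k$-quasiconformal in $\C$ and conformal in $\DD$. Subtracting a constant, we may assume $f(0)=0$. Then $f(z)/z$ is continuous and zero-free on $\overline\DD$, so its logarithm $\log f'-\ell$ is bounded in $\DD$. Theorem \ref{thm:means} now gives $\beta_f(t)\leqslant1$ on the set $\{\re t>2,\ |t|<2/k\}$. By \eqref{eq:lipschitz} the bound holds on its closure $\{\re t\geqslant2,\ |t|\leqslant2/k\}$. In particular, $B_k(t)\leqslant1$ on the closed arc of the theorem. Example \ref{ex:power} gives the opposite inequality.
\end{proof}

We also recover the integrability statement from which the dimension bound for twisting points in \cite[Theorem 7.1]{prause} is derived.

\begin{corollary}[{\cite[Corollary 5.3]{prause}}]
Suppose that $|t|<2/k$ and $\re t\geqslant k|t|$. Then $(f')^t\in L^1(\DD)$ for every conformal map $f$ of $\DD$ that extends $k$-quasiconformally to $\C$.
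\end{corollary}

\begin{proof}
Write $t=st_0$, with $0\leqslant s<1$ and $t_0$ on the arc of Theorem \ref{thm:main}. H\"older's inequality gives $\beta_f(t)\leqslant s\beta_f(t_0)<1$. The integral of $|(f')^t|$ over $|z|=r$ is thus an integrable function of $r\in(0,1)$.
\end{proof}

\end{document}
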